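\documentclass{amsart}

\usepackage{amssymb}

\title[Torsion-free Hyperbolic Groups are n-slender]{The Four-Point Inequality Makes Torsion-free Word Hyperbolic Groups Noncommutatively Slender}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}\newtheorem{theorem}{Theorem}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HEG}{\textbf{HEG}}

\begin{document}

\maketitle

\begin{abstract}
This note gives a short proof of Corson's theorem that torsion-free word hyperbolic groups are noncommutatively slender. The geometric part consists of three applications of the inequality which defines hyperbolicity and one application of the pigeonhole principle. No theorem about hyperbolic groups is assumed.
\end{abstract}

\begin{section}{Introduction}

Specker \cite{S} showed that a homomorphism $\prod_{\omega}\mathbb{Z}\rightarrow\mathbb{Z}$ can depend on only finitely many coordinates, and Higman \cite{H} found a noncommutative analogue for maps to free groups. Following Eda \cite{E}, one calls a group noncommutatively slender, or n-slender, when every homomorphism into it from the fundamental group of the Hawaiian Earring depends on only finitely many of the circles. Our subject is the following result of Corson \cite{C}.

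\begin{theorem}\label{main}
Every torsion-free word hyperbolic group is n-slender.
\end{theorem}

The proof in \cite{C} shows that one fixed power lengthens every nontrivial element, and then adapts Higman's argument. The length estimate is divided into four cases. It draws on two lemmas of Ol'shanskii, about geodesic polygons and periodic words, and on the fact that cyclic subgroups are undistorted and quasiconvex.

The shortest earlier proof we know is that of Conner and Corson \cite[Theorems A and B]{CC}. They show that a countable torsion-free group in which each element has finitely many roots has a ``limiting sequence pair'', and that a group with such a pair is n-slender. The finiteness of roots is then deduced from two quoted facts about torsion-free hyperbolic groups: roots are unique, and centralizers of nontrivial elements are cyclic. The usual proofs of these facts again go through the undistortion of cyclic subgroups. Further criteria and generalizations appear in \cite{CK}, \cite{BC} and \cite{CCK}.

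We return to the plan of \cite{C} and obtain the length estimate directly from the definition of hyperbolicity. The idea is to study the diameter of $\{1,x,\ldots,x^n\}$ before the length of $x^n$. If this diameter stayed constant for many steps, then many powers of $x$ would nearly fix one point, and a small ball would have too many elements. So the diameter grows at a definite rate, and one more use of the definition shows that the endpoints $1$ and $x^n$ nearly realize it. Neither quasigeodesics, centralizers, roots, nor conjugates of minimal length are needed.

Some of the ingredients are old. The argument of Section 2 is Higman's, in the form given to it in \cite{C}. Lemma \ref{mid} is a version of the standard fact that a bounded set in a hyperbolic space has a coarsely unique center, familiar from the study of finite subgroups \cite[III.$\Gamma$.3]{BH}. That powers grow at a uniform linear rate goes back to Gromov \cite{G} (see also \cite[III.$\Gamma$.3]{BH}), and Abbott, Hagen, Petyt and Zalloum \cite{AHPZ} use barycenters to prove such growth for uniformly proper actions on injective spaces. Comparisons between the displacements of an isometry and of its powers, when its minimal displacement is large relative to the hyperbolicity constant, are found in \cite[Lemme 8.20]{BCGS}. What this note contributes is the proof of Theorem \ref{powers}, which treats all nontrivial elements at once.

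In Section 2 we reduce n-slenderness to a condition on lengths of powers. In Section 3 we verify the condition for torsion-free word hyperbolic groups.

\end{section}

\begin{section}{Noncommutatively Slender Groups}

We use the usual description of the Hawaiian Earring group by infinite words, as in \cite{E} and \cite{C}. A \textbf{word} is a function $W$ from a countable totally ordered set $\overline{W}$ to the alphabet $\{a_s^{\pm1}\}_{s\in\omega}$ which takes each value only finitely often. Words that differ by an order isomorphism of their domains are identified. Erasing the letters of index greater than $N$ leaves a finite word $p_N(W)$. Two words are equivalent if, for every $N$, their images under $p_N$ agree in the free group on $a_0,\ldots,a_N$. Under concatenation the equivalence classes $[W]$ form the group $\HEG$, and $p_N$ induces a retraction of $\HEG$ onto this free group.

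\begin{definition}
A group $G$ is \textbf{n-slender} if every homomorphism $\phi:\HEG\rightarrow G$ satisfies $\phi=\phi\circ p_N$ for some $N\in\omega$.
\end{definition}

Let $\HEG^N$ be the subgroup represented by words whose letters all have index greater than $N$. A word contains only finitely many letters of index at most $N$, so $\HEG$ is generated by $a_0,\ldots,a_N$ together with $\HEG^N$. Hence $\phi=\phi\circ p_N$ as soon as $\phi$ is trivial on $\HEG^N$.

For a group with a chosen generating set, $|g|$ denotes the word length of $g$. The hypothesis below is the universal monotonicity of \cite{C}.

\begin{theorem}\label{descent}
Let $G$ be a group with a generating set. Suppose that for each $r\in\omega$ there is an integer $k\geq1$ such that $|x^k|>|x|+r$ for all $x\in G-\{1\}$. Then $G$ is n-slender.
\end{theorem}

\begin{proof}
Suppose that $\phi:\HEG\rightarrow G$ is nontrivial on every $\HEG^n$. For each $n\in\omega$ choose a word $W_n$ in the letters of index greater than $n$ with $g_n=\phi([W_n])\neq1$. Let $k_n$ be the exponent given by the hypothesis for $r=|g_n|$, and form the words
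\[
U_n=W_n\bigl(W_{n+1}(W_{n+2}\cdots)^{k_{n+1}}\bigr)^{k_n}.
\]
Explicitly, the positions of $U_n$ are the tuples $(c_n,\ldots,c_{m-1},t)$ with $m\geq n$, $c_l\in\{1,\ldots,k_l\}$ and $t\in\overline{W_m}$, and such a position carries the letter $W_m(t)$. They are ordered lexicographically, the elements of $\overline{W_l}$ being placed before $1,\ldots,k_l$. Each letter occurs in finitely many of the $W_m$, and each $W_m$ is used finitely often, so $U_n$ is a word. Sorting positions by their first entry shows that $U_n=W_nU_{n+1}^{k_n}$.

The elements $x_n=\phi([U_n])$ therefore satisfy $x_n=g_nx_{n+1}^{k_n}$. If $x_{n+1}\neq1$ then
\[
|x_n|\geq|x_{n+1}^{k_n}|-|g_n|>|x_{n+1}|,
\]
and in particular $x_n\neq1$. Thus $x_m\neq1$ implies $|x_0|>|x_1|>\cdots>|x_m|\geq1$, and so $m<|x_0|$. For $m=|x_0|$ we conclude that $x_m=x_{m+1}=1$. This forces $g_m=1$, a contradiction.
\end{proof}

\end{section}

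\begin{section}{Hyperbolic Groups}

Let $G$ be word hyperbolic. Fix a finite generating set and the left-invariant word metric $d(g,h)=|g^{-1}h|$. By definition there is a constant $\delta\geq0$, which we take to be an integer, such that all $p,q,u,v\in G$ satisfy
\begin{equation}\label{four}
d(p,q)+d(u,v)\leq\max\{d(p,u)+d(q,v),\ d(p,v)+d(q,u)\}+2\delta.
\end{equation}
This is Gromov's condition $(p,q)_v\geq\min\{(p,u)_v,(u,q)_v\}-\delta$ with the products $(p,q)_v=\frac12(d(p,v)+d(q,v)-d(p,q))$ written out.

Call $m\in G$ a \textbf{midpoint} of $p,q$ if both $d(p,m)$ and $d(q,m)$ are at most $\frac12(d(p,q)+1)$. Every pair has a midpoint, namely a middle vertex of a geodesic joining them.

\begin{lemma}\label{mid}
Let $S\subseteq G$ have finite diameter $D$, and let $p,q,p',q'\in S$ satisfy $d(p,q)=d(p',q')=D$. If $m$ is a midpoint of $p,q$ and $m'$ is a midpoint of $p',q'$, then $d(m,m')\leq4\delta+1$.
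\end{lemma}

\begin{proof}
For $z\in S$, inequality (\ref{four}) for $p,q,m,z$ gives $D+d(m,z)\leq\frac{D+1}{2}+D+2\delta$. So $m$ is within $\frac{D+1}{2}+2\delta$ of every point of $S$, including $p'$ and $q'$. Now (\ref{four}) for $p',q',m',m$ gives
\[
D+d(m',m)\leq\tfrac{D+1}{2}+\bigl(\tfrac{D+1}{2}+2\delta\bigr)+2\delta=D+4\delta+1.\qedhere
\]
\end{proof}

Let $K\geq1$ be the number of elements of $G$ of length at most $4\delta+1$.

\begin{theorem}\label{powers}
Let $r\in\omega$ and $k=(r+2\delta+2)K$. Then $|x^k|>|x|+r$ for every $x\in G$ of infinite order.
\end{theorem}

\begin{proof}
Let $D_n$ be the diameter of $S_n=\{1,x,\ldots,x^n\}$. By left invariance $D_n=\max_{0\leq i\leq n}|x^i|$, and these integers form a nondecreasing sequence. We claim that
\begin{equation}\label{grow}
D_{n+K}>D_n\quad\text{for all }n\in\omega.
\end{equation}
Otherwise $D_{n+K}=|x^i|$ for some $0\leq i\leq n$. Let $m$ be a midpoint of $1,x^i$. For $0\leq t\leq K$ the pair $x^t,x^{t+i}$ lies in $S_{n+K}$, realizes its diameter, and has $x^tm$ as a midpoint. Lemma \ref{mid} gives
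\[
|m^{-1}x^tm|=d(m,x^tm)\leq4\delta+1.
\]
Since $x$ has infinite order, we have found $K+1$ distinct elements of length at most $4\delta+1$. This contradicts the definition of $K$ and proves (\ref{grow}).

Applying (\ref{grow}) $r+2\delta+1$ times yields $D_k>D_K+r+2\delta$. Choose $0\leq i\leq k$ with $|x^i|=D_k$, and put $j=k-i$. As $D_{k-K}<D_k$, we have $j<K$, so $|x^j|\leq D_K$. Both pairs $1,x^i$ and $x^j,x^k$ are at distance $D_k$, and (\ref{four}) for these four points reads
\[
2D_k\leq\max\{2|x^j|,\ |x^k|+d(x^i,x^j)\}+2\delta\leq\max\{2D_K,\ |x^k|+D_k\}+2\delta.
\]
Since $2D_k>2D_K+2\delta$, the last maximum must be its second entry. Hence
\[
|x^k|\geq D_k-2\delta>D_K+r\geq|x|+r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is also torsion-free, then Theorem \ref{powers} applies to every $x\neq1$. So $G$ satisfies the hypothesis of Theorem \ref{descent} and is n-slender.
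\end{proof}

\end{section}

\end{document}
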